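\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\textnormal{\'et}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The conjecture of Hodge type for abelian fourfolds]{A short proof of the standard conjecture of Hodge type for abelian fourfolds}
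\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ancona's theorem that, on an abelian fourfold in characteristic $p$, the intersection form on cycles of codimension two modulo numerical equivalence has the signature predicted by Grothendieck. As in the original proof, the question comes down to the sign of certain binary quadratic forms. A formal argument transfers this sign to a power of a supersingular elliptic curve, where it is given by the Hodge index theorem. No $p$-adic period is computed, and motives are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the standard conjecture of Hodge type for abelian fourfolds, a theorem of Ancona \cite{Anc}. The hardest step of his proof is an explicit computation of $p$-adic periods. We replace that step with the Hodge index theorem on the square of an elliptic curve.

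For a smooth, projective, geometrically connected variety $X$ over a field, we write $\cZ^n(X)$ for the $\Q$-vector space of cycles of codimension $n$ modulo numerical equivalence, and $\rho_n$ for its dimension.

\subsection*{Historical background}
Grothendieck \cite{Gro} modelled the conjecture on the Hodge index theorem and on the Hodge--Riemann relations. The first settles the case of divisors and the second the case of characteristic zero. For abelian varieties in characteristic $p$, Milne \cite{Mil02} proved it for the classes generated by divisors, and he deduced it in general from the Hodge conjecture for CM abelian varieties.

Ancona \cite{Anc} then treated abelian fourfolds unconditionally. He reduced the problem to motives of rank two and computed their $p$-adic periods, case by case along the list of quadratic extensions of $\Q_p$. Ancona and Marmora \cite{AM} later found a uniform computation, valid in higher rank, which rests on Lubin--Tate periods and on Dwork's formula for the local reciprocity map.

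More recent work proceeds by constructing cycles. Broe \cite{Broe} derived the Tate conjecture for abelian fourfolds over finite fields from Markman's theorem on Weil classes \cite{Mar}. A preprint of OpenAI \cite{OAI} proves the Hodge conjecture for CM abelian varieties. Through \cite{Mil02}, this yields the standard conjecture of Hodge type for all abelian varieties; see \cite{Mil26} for a report. These results go much further than ours and lie much deeper. We use none of them.

\subsection*{Main results}
We work with the numerical form of the conjecture, as in \cite{Anc}.

\begin{conj}\label{conj}
Let $X$ have dimension $d$, let $L$ be an ample class and let $n\leq d/2$. Call $\alpha\in\cZ^n(X)$ \emph{primitive} if $\alpha\cdot L^{d-2n+1}=0$. Then the quadratic form
\[\alpha\longmapsto (-1)^n\,\alpha^2\cdot L^{d-2n}\]
is positive definite on primitive classes.
\end{conj}

\begin{theorem}[Ancona]\label{main}
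Let $A$ be an abelian fourfold over a field of characteristic $p>0$. Then Conjecture \ref{conj} holds for $A$ and every ample class. Equivalently, the intersection form on $\cZ^2(A)$ has signature
\[(s_+;s_-)=(\rho_2-\rho_1+1;\ \rho_1-1).\]
\end{theorem}

The argument also recovers in full the result on motives of rank two \cite[Theorem 8.1]{Anc}; see Remark \ref{motives}.

\subsection*{Idea of the proof}
One may assume that $A$ is the reduction of an abelian variety with complex multiplication. The space of cycles then splits into eigenlines. A count of these lines and the Hodge index theorem take care of everything except some quadratic planes $V_Z\subset\cZ^2(A)$. Each of them has a companion $V_B$ in the singular cohomology of the lifting. Both planes are definite, the sign of $V_B$ is known, and we need the sign of $V_Z$.

Two invariants are attached to the pair $(V_B,V_Z)$. One is the imaginary quadratic field $K$ given by the discriminant. The other is the integer $i\geq0$ such that $V_B$, twisted to weight zero, has Hodge types $(i,-i)$ and $(-i,i)$. Frobenius fixes algebraic classes, and for $i>0$ the Hodge filtration is an isotropic line. So, up to scaling the form, $K$ and $i$ determine the filtered $\varphi$-module of the pair. It follows from Hilbert reciprocity that \emph{the product of the two signs depends only on $K$ and $i$}.

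One example for each $(K,i)$ is therefore enough. For $i=0$ there is a trivial one. For $i>0$ the prime $p$ cannot split in $K$, so an elliptic curve with complex multiplication by $K$ has supersingular reduction $C$. The example lives on $C^{2i}$. There the relevant cycles are products of divisors on $C\times C$, and their sign is known.

The general plan is Ancona's: specialize, decompose under complex multiplication, reduce to rank two, and compare $V_Z$ with $V_B$ at the finite places. He also observed that his periods depend only on $K\otimes\Q_p$ and $i$ \cite[\S 11]{Anc}. Auxiliary CM elliptic curves are used by Milne \cite{Mil22} and, with supersingular reduction, by Broe \cite{Broe}, in both cases to produce varieties of Weil type on which to look for cycles. What is new here is the use of such a curve to determine the sign. This replaces Sections 11--13 of \cite{Anc}, and it answers the question raised at the end of Section 13 there, whether the computation of periods can be avoided. The theorem of Colmez--Fontaine is no longer needed, and neither ramification nor the prime $2$ requires separate treatment. We also shorten the reduction to rank two, which now uses neither Chow motives, nor Lefschetz motives, nor monodromy. No result of \cite{Anc} is assumed.

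\subsection*{Organisation of the paper}
Section \ref{sec:conj} reduces Theorem \ref{main} to the algebraic closure of $\F_p$, and Section \ref{sec:cm} sets up the decomposition into lines. Section \ref{sec:lef} treats the lines that are controlled by divisors. Section \ref{sec:exotic} groups the remaining lines into rational planes. In Section \ref{sec:pairs} we state the sign rule for such planes (Theorem \ref{sign}) and deduce Theorem \ref{main}. The sign rule is proved in Sections \ref{sec:forms} and \ref{sec:end}.

\section{Conventions}

\begin{enumerate}
\item We fix a prime $p$. We let $\Qbar\subset\C$ be the field of algebraic numbers, put $\Gamma=\Gal(\Qbar/\Q)$, and choose an embedding $\Qbar\subset\Qbar_\ell$ for every prime $\ell$, including $p$. The residue field of $\Qbar_p$ is denoted by $\F$. A bar over a class denotes complex conjugation of its coefficients.

\item A \textbf{plane} is a nondegenerate quadratic space of dimension two over $\Q$. A definite plane $V$ has a \textbf{sign} $\sgn(V)=\pm1$. If $d>0$ is its determinant, we call $\Q(\sqrt{-d})$ the \textbf{field} of $V$. It is the field of definition of each of the two isotropic lines of $V\otimes\Qbar$.

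\item Let $F\subset\Qbar_p$ be a finite extension of $\Q_p$, with maximal unramified subfield $F_0$. A \textbf{filtered $\varphi$-module} is a finite-dimensional $F_0$-vector space $N$ with a Frobenius-semilinear bijection $\varphi$ and a finite decreasing filtration on $N\otimes_{F_0}F$.

\item We use singular, $\ell$-adic and rational crystalline \textbf{cohomology}. Their cycle class maps are compatible with pull-backs and intersection numbers; see \cite{GM} for the crystalline case. The class of a cycle in $H^{2n}_{\crys}(n)$ is fixed by $\varphi$. Tate twists are omitted where they play no role.
\end{enumerate}

\section{Standard conjecture of Hodge type}\label{sec:conj}

This section contains two well-known reductions (compare \cite[\S 3]{Anc}). They rely on the following classical theorems.

\begin{theorem}[Hodge index theorem, {\cite[5.3.2.3]{And}}]\label{index}
Let $X$ have dimension $d\geq2$ and let $L$ be ample. The form $y\mapsto y^2\cdot L^{d-2}$ on $\cZ^1(X)$ has signature $(1;\rho_1-1)$. In particular, if $y\in\cZ^1(X)\otimes\C$ is nonzero and $y\cdot L^{d-1}=0$, then $y\cdot\bar y\cdot L^{d-2}<0$.
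\end{theorem}

\begin{theorem}[Lieberman, {\cite[Theorem 2A11]{Kle}}]\label{lieberman}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field, let $L$ be ample and let $j\leq g$. In $\ell$-adic cohomology, the map $L^{g-j}\colon H^j(A)\to H^{2g-j}(A)$ has an inverse induced by an algebraic correspondence with rational coefficients.
\end{theorem}

\begin{lemma}\label{equiv}
Let $X$ be a fourfold, let $L$ be ample and let $(s_+;s_-)$ be the signature of $\cZ^2(X)$. The following are equivalent:
\begin{enumerate}
\item Conjecture \ref{conj} holds for $(X,L)$;
\item $\alpha^2\geq0$ for every primitive $\alpha\in\cZ^2(X)$;
\item $s_-\leq\rho_1-1$;
\item $(s_+;s_-)=(\rho_2-\rho_1+1;\rho_1-1)$.
\end{enumerate}
In particular the conjecture does not depend on $L$, and for abelian fourfolds it is invariant under isogeny.
\end{lemma}

\begin{proof}
By Theorem \ref{index}, the conjecture holds for $n\leq1$, and the subspace $L\cdot\cZ^1(X)$ of $\cZ^2(X)$ is nondegenerate of signature $(1;\rho_1-1)$. Its orthogonal complement is the primitive part. Since $\cZ^2(X)$ is nondegenerate, so is the primitive part. Each of the four conditions now says that this part is positive definite.
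\end{proof}

\begin{proposition}\label{specialize}
It suffices to prove Theorem \ref{main} over $\F$.
\end{proposition}

\begin{proof}
Let $A$ be an abelian fourfold over a field $k$ of characteristic $p$, with an ample class $L$. Since $\cZ^*(A)$ embeds in $\cZ^*(A_{\bar k})$, we may assume that $k$ is algebraically closed. Let $\alpha$ be a cycle of codimension two whose numerical class is primitive, and fix $\ell\neq p$.

By Theorem \ref{lieberman} there is a $\Q$-divisor $y$ with $L\cdot\alpha=L^2\cdot y$ in $\ell$-adic cohomology. Then $L^2\cdot y$ is numerically trivial, and so is $y$ by Theorem \ref{index}. Replacing $\alpha$ by $\alpha-L\cdot y$, we keep its numerical class and obtain $L\cdot\alpha=0$ in cohomology.

Spread out $(A,L,\alpha)$ over an integral $\F_p$-scheme of finite type, and let $(A_0,L_0,\alpha_0)$ be the fibre at an $\F$-point. By smooth proper base change, $L_0\cdot\alpha_0=0$ and $\alpha^2=\alpha_0^2$. The theorem for $A_0$ gives $\alpha^2\geq0$, and Lemma \ref{equiv} applies.
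\end{proof}

\section{Abelian varieties over finite fields}\label{sec:cm}

Here we decompose the ring of cycles into lines, following \cite{Clo} and \cite[\S 6]{Anc}. By a \emph{CM abelian variety} of dimension $g$ we mean an abelian variety $\tilde A$ over $\Qbar$ together with a subalgebra $E\subset\End(\tilde A)\otimes\Q$ of degree $2g$ which is a product of CM fields.

\begin{theorem}\label{classical}
The following hold.
\begin{enumerate}
\item \cite[Theorem 6]{ST}, \cite[\S 6.2]{Shi} A CM abelian variety $\tilde A$ has good reduction, which is an abelian variety $A$ over $\F$. It has a polarization whose Rosati involution induces complex conjugation on $E$.
\item \cite[Th\'eor\`eme 2]{TateB} Every abelian variety over $\F$ is isogenous to the reduction of a CM abelian variety.
\item \cite[Theorem 4]{Tate} The Picard number of an abelian variety over $\F_q$ is the multiplicity of $q$ as an eigenvalue of Frobenius on $H^2$.
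\item \cite[Ch.~13]{Lang}, \cite[Theorem 2]{Tate} An elliptic curve over $\F$ is supersingular if and only if a power of its Frobenius is an integer, and all such curves are isogenous. If $p$ does not split in the imaginary quadratic field $K$, then an elliptic curve $\tilde C_K$ with complex multiplication by $K$ has supersingular reduction.
\end{enumerate}
\end{theorem}

\begin{notation}\label{not}
Let $(\tilde A,E)$ be a CM abelian variety of dimension $g$ with reduction $A$, and put $\Sigma=\Hom(E,\Qbar)$. This set consists of $g$ \emph{conjugate pairs} $\{\sigma,\bar\sigma\}$, which $\Gamma$ permutes. A \emph{CM type} is any subset $I$ with $\Sigma=I\sqcup\bar I$.

Isogenies act by pull-back on cohomology and on $\cZ^*(A)$, and multiplication by $m$ acts as $m^j$ in cohomological degree $j$. Hence $E^\times$ acts on these rings. For $S\subset\Sigma$ consider the character $\chi_S=\prod_{\sigma\in S}\sigma$ of $E^\times$. These characters are pairwise distinct, since $E^\times$ is Zariski dense in $E\otimes\Qbar$.

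The space $H^1(\tilde A(\C),\Q)$ is free of rank one over $E$, and $H^*=\bigwedge H^1$. So in each of our theories, after extending the coefficients to an algebraic closure, the cohomology of $\tilde A$ or $A$ decomposes as
\begin{equation}\label{dec}
H^*=\bigoplus_{S\subset\Sigma}H_S,
\end{equation}
where $H_S\subset H^{|S|}$ is a line on which $E^\times$ acts by $\chi_S$. We denote by $Z_S$ the $\chi_S$-eigenspace in $\cZ^*(A)\otimes\Qbar$. Thus $\gamma(Z_S)=Z_{\gamma S}$ for $\gamma\in\Gamma$.

Choose a model of $A$ over $\F_q$, with $q$ a square, over which $E$ and a basis of $\cZ^*(A)$ are defined. Its Frobenius $\pi$ lies in $E$, because $E$ is its own commutant in $\End(A)\otimes\Q$. Put
\[u=\pi/\sqrt q,\qquad u_S=\chi_S(u).\]
By Weil's theorem $u_{\bar S}=u_S^{-1}$. After replacing $q$ by a power, we may and do assume that the numbers $u_S$ generate a torsion-free group.
\end{notation}

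\begin{definition}
A subset $S\subset\Sigma$, of any cardinality, is \emph{Tate} if $u_S=1$.
\end{definition}

This notion does not depend on the choice of $q$ and is preserved by $\Gamma$. Conjugate pairs are Tate. If $S\subset T$ are both Tate, then so is $T\setminus S$.

\begin{proposition}\label{lines}
The following hold.
\begin{enumerate}
\item $\cZ^*(A)\otimes\Qbar=\bigoplus_S Z_S$, and $\dim Z_S\leq1$.
\item $Z_S\cdot Z_T\subset Z_{S\cup T}$, and this product is zero if $S$ meets $T$.
\item If $Z_S\neq0$, then $S$ is Tate.
\item There are exactly $\rho_1$ Tate subsets $S$ with two elements, and $Z_S\neq0$ for each of them.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell\neq p$. Intersection numbers can be computed in cohomology, so $\cZ^*(A)\otimes\Qbar_\ell$ is an $E^\times$-equivariant quotient of the subalgebra of $H^*(A,\Qbar_\ell)$ spanned by cycle classes. Hence (1) and (2) are inherited from \eqref{dec}.

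Both $\pi$ and $\sqrt q$ act on $\cZ^n(A)$ as $q^n$. So $u$ acts trivially, which gives (3). The first assertion of (4) is Theorem \ref{classical}(3). The second then follows from (1) and (3) by counting dimensions in $\cZ^1(A)$.
\end{proof}

\section{Lefschetz classes}\label{sec:lef}

We keep Notation \ref{not} and take $g=4$. We show first that only the lines indexed by CM types matter. Then we treat those that are spanned by a product of divisors.

\begin{proposition}\label{count}
Suppose that $x\cdot\bar x>0$ for every CM type $I$ and every nonzero $x\in Z_I$. Then Conjecture \ref{conj} holds for $A$.
\end{proposition}

\begin{proof}
The hermitian form $x\cdot\bar y$ on $\cZ^2(A)\otimes\C$ is nondegenerate of signature $(s_+;s_-)$. For this form, $Z_I$ is orthogonal to $Z_{I'}$ unless $I'=\Sigma\setminus\bar I$. The fixed points of the involution $I\mapsto\Sigma\setminus\bar I$ are the CM types, and their lines are positive by hypothesis. The other nonzero $Z_I$ pair off into hyperbolic planes. Therefore $2s_-$ is the number of subsets $I$ with four elements which are not CM types and have $Z_I\neq0$.

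Such an $I$ is Tate and contains a conjugate pair $P$. So $I=P\sqcup J$, where $J$ is a Tate subset with two elements. Six sets $I$ are unions of two conjugate pairs. For the others there are $\rho_1-4$ choices of $J$, and then two choices of $P$ disjoint from $J$. Hence
\[2s_-\leq 6+2(\rho_1-4)=2(\rho_1-1),\]
and Lemma \ref{equiv} applies.
\end{proof}

\begin{proposition}\label{lefschetz}
Let $I$ be a CM type containing a Tate subset with two elements. Then $x\cdot\bar x>0$ for every nonzero $x\in Z_I$.
\end{proposition}

\begin{proof}
We may assume $Z_I\neq0$. Then $I$ is Tate, so $I=J\sqcup J'$ with $J$ and $J'$ Tate of cardinality two. Choose nonzero $y\in Z_J$ and $y'\in Z_{J'}$. Number the conjugate pairs so that $J\cup\bar J=P_1\cup P_2$ and $J'\cup\bar J'=P_3\cup P_4$.

Let $L$ be the reduction of a polarization as in Theorem \ref{classical}(1). Its alternating form satisfies $\psi(ev,w)=\psi(v,\bar ew)$ for $e\in E$, so it pairs the $\sigma$-eigenline only with the $\bar\sigma$-eigenline. Thus $L=L_1+L_2+L_3+L_4$ with $L_j\in Z_{P_j}$, and
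\[\delta:=L_1L_2L_3L_4=L^4/24>0.\]
In particular $L_1L_2$ spans $Z_{P_1\cup P_2}$ and $L_3L_4$ spans $Z_{P_3\cup P_4}$. We can therefore write
\[y\bar y=a\,L_1L_2,\qquad y'\bar y'=a'\,L_3L_4.\]
Since $yL_1=yL_2=0$, we have $yL^3=0$. Theorem \ref{index} gives $2a\delta=y\bar yL^2<0$. So $a<0$, and likewise $a'<0$. The class $x=yy'$ then satisfies $x\bar x=aa'\delta>0$, and it spans $Z_I$.
\end{proof}

\section{Exotic classes}\label{sec:exotic}

We now show that, for a suitable lifting, the remaining lines are defined over imaginary quadratic fields. This is a condensed form of \cite[\S 7]{Anc}. In particular, the idea of changing the complex multiplication on a supersingular factor comes from there.

\begin{definition}
A CM type of a fourfold is \emph{exotic} if it is Tate and contains no Tate subset with two elements. In any dimension, a CM type $I$ is \emph{quadratic} if its $\Gamma$-orbit is $\{I,\bar I\}$. The fixed field $K_I$ of its stabilizer is then an imaginary quadratic field.
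\end{definition}

\begin{proposition}\label{exotic}
Every abelian fourfold over $\F$ is isogenous to the reduction of a CM abelian fourfold all of whose exotic CM types are quadratic.
\end{proposition}

The proof uses two lemmas, in which the dimension $g$ is arbitrary.

\begin{lemma}\label{minimal}
Let $I$ be a Tate CM type whose only Tate subsets are $\emptyset$ and $I$. Then $I$ and $\bar I$ are the only Tate CM types. In particular $I$ is quadratic.
\end{lemma}

\begin{proof}
Let $I'$ be a Tate CM type and put $S=I\setminus I'$. Then $I'\setminus I=\bar S$, so $1=u_I/u_{I'}=u_S^2$. Since there is no torsion, $S$ is Tate. Hence $S=\emptyset$ or $S=I$.
\end{proof}

\begin{lemma}\label{odd}
If $g$ is odd and $I$ is a quadratic Tate CM type, then $p$ does not split in $K_I$.
\end{lemma}

\begin{proof}
Suppose that $p$ splits. Then $\chi_I$ takes values in $K_I\subset\Q_p$. So the $\chi_I$-eigenspace in the crystalline cohomology of our model over $\F_q$ is a $\varphi$-stable line. Let $v$ be a generator, and write $\varphi(v)=av$ and $q=p^m$. Then $\pi^*=\varphi^m$ multiplies $v$ by the norm of $a$. As $a$ lies in the unramified extension of $\Q_p$ of degree $m$, the valuation of this norm is a multiple of $m$. But $\chi_I(\pi)=q^{g/2}$ has valuation $mg/2$, a contradiction.
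\end{proof}

\begin{proof}[Proof of Proposition \ref{exotic}]
Start with any $\tilde A$ given by Theorem \ref{classical}(2), and suppose that it has an exotic CM type $I$ which is not quadratic. By Lemma \ref{minimal}, $I$ has a Tate subset with one or three elements. Hence $I=J\sqcup\{\sigma\}$ with $J$ and $\{\sigma\}$ both Tate. No singleton $\{\tau\}\subset J$ is Tate, since $\{\sigma,\tau\}$ is not. Consequently the only Tate subsets of $J$ are $\emptyset$ and $J$, and the only Tate singletons in $\Sigma$ are $\{\sigma\}$ and $\{\bar\sigma\}$.

The pair $\{\sigma,\bar\sigma\}$ is thus stable under $\Gamma$ and corresponds to a quadratic factor of $E$. Accordingly $\tilde A$ is isogenous to a product $\tilde B\times\tilde C$ of a CM threefold and a CM elliptic curve. The reduction of $\tilde C$ is supersingular because $\sigma(u)=1$. By Lemmas \ref{minimal} and \ref{odd}, the only Tate CM types of $\tilde B$ are $J$ and $\bar J$, and $p$ does not split in $K=K_J$.

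By Theorem \ref{classical}(4), the reduction of $\tilde B\times\tilde C_K$ is isogenous to that of $\tilde A$. A Tate CM type of $\tilde B\times\tilde C_K$ consists of $J$ or $\bar J$ together with one embedding of $K$. It is fixed by $\Gal(\Qbar/K)$, hence quadratic.
\end{proof}

\section{Crystalline pairs of rank $2$}\label{sec:pairs}

In this section we isolate the linear algebra attached to a quadratic CM type, state the sign rule, and deduce Theorem \ref{main} from it. The next theorem is all that we use from $p$-adic Hodge theory.

\begin{theorem}[\cite{Fon,Fal}, see also \cite{Tsu}]\label{padic}
Let $F$ be a finite extension of $\Q_p$ and let $D=D_{\crys}$ be Fontaine's functor.
\begin{enumerate}
\item $D$ is a fully faithful tensor functor from crystalline representations of $\Gal(\Qbar_p/F)$ to filtered $\varphi$-modules. It is compatible with finite extensions of $F$.
\item The modules $D(V)$ are weakly admissible. In particular, no nonzero vector of $D(V)$ fixed by $\varphi$ lies in $\Fil^1$.
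\item Let $\mathcal X$ be smooth and projective over the ring of integers of $F$. Then $H^j_{\et}(\mathcal X_{\Qbar_p},\Q_p(n))$ is crystalline. Its image under $D$ is the group $H^j_{\crys}(n)$ of the special fibre, with the Hodge filtration of the generic fibre. This identification is functorial and respects cup products, cycle classes and trace maps.
\end{enumerate}
\end{theorem}

\begin{definition}\label{pair}
A \emph{crystalline pair of level $i\geq0$} is a pair of planes $(V_B,V_Z)$, with $V_B$ definite, which satisfies the following conditions.
\begin{enumerate}
\item For every prime $\ell\neq p$, the spaces $V_B\otimes\Q_\ell$ and $V_Z\otimes\Q_\ell$ are isometric.
\item For some finite extension $F$ of $\Q_p$, there are a crystalline action of $\Gal(\Qbar_p/F)$ on $V_B\otimes\Q_p$ by isometries and an isometry
\[D(V_B\otimes\Q_p)\cong V_Z\otimes F_0\]
under which $\varphi$ fixes every vector of $V_Z$. The two jumps of the filtration, counted with multiplicity, are $-i$ and $i$.
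\end{enumerate}
\end{definition}

\begin{theorem}\label{sign}
If $(V_B,V_Z)$ is a crystalline pair of level $i$, then $V_Z$ is definite and
\[\sgn(V_B)\cdot\sgn(V_Z)=(-1)^i.\]
\end{theorem}

The proof is given in Section \ref{sec:end}. The following source of crystalline pairs will be used twice: for fourfolds, and for powers of an elliptic curve.

\begin{proposition}\label{geometric}
Let $\tilde A$ be a CM abelian variety of dimension $g=2n$, and let $I$ be a quadratic CM type with $Z_I\neq0$. Let $(r,s)$ be the Hodge type of $H_I$. Let
\[V_B\subset H^g(\tilde A(\C),\Q)\qquad\text{and}\qquad V_Z\subset\cZ^n(A)\]
be the rational subspaces underlying the $\Gamma$-stable spaces $H_I\oplus H_{\bar I}$ and $Z_I\oplus Z_{\bar I}$, with the cup product and the intersection product. Then $(V_B,V_Z)$ is a crystalline pair of level $|n-s|$. The plane $V_B$ has sign $(-1)^s$ and field $K_I$.
\end{proposition}

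\begin{proof}
Choose linear coordinates $z_1,\dots,z_g$ on the universal cover of $\tilde A(\C)$ which diagonalize $E$. After reordering them, $H_I\otimes\C$ is spanned by
\[\omega=dz_1\wedge\dots\wedge dz_r\wedge d\bar z_{r+1}\wedge\dots\wedge d\bar z_g.\]
The form $\omega\wedge\bar\omega$ is $(-1)^s2^g$ times the Euclidean volume form, and $\omega\wedge\omega=0$. So $V_B$ is definite of sign $(-1)^s$. Its isotropic lines are $H_I$ and $H_{\bar I}$, so its field is $K_I$. The space $V_Z$ is nondegenerate, because the intersection product is perfect and pairs $Z_I$ only with $Z_{\Sigma\setminus I}=Z_{\bar I}$.

Choose an isogeny $e\in E$ such that the numbers $\chi_S(e)$ with $|S|=g$ are pairwise distinct. Let $f$ be the Lagrange polynomial which takes the value $1$ at $\chi_I(e)$ and $\chi_{\bar I}(e)$, and $0$ at the other numbers. It is $\Gamma$-invariant, so it has rational coefficients. The operator $\varepsilon=f(e^*)$ acts on cycles and on cohomology, and it commutes with the cycle class maps and the comparison isomorphisms. In each theory it is a projector of rank two on $H^g$. Its image in singular cohomology is $V_B$.

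Take two cycles representing a basis of $V_Z$ and apply $\varepsilon$ to them. The resulting cycles represent the same basis, and their $\ell$-adic and crystalline classes lie in $\varepsilon H^g$. These classes form a basis of $\varepsilon H^g$, since their Gram matrix is that of $V_Z$ and is invertible. For $\ell\neq p$, smooth proper base change and the comparison with singular cohomology now give isometries
\[V_Z\otimes\Q_\ell\cong\varepsilon H^g_{\et}(A,\Q_\ell(n))\cong\varepsilon H^g_{\et}(\tilde A,\Q_\ell(n))\cong V_B\otimes\Q_\ell.\]
Next take $F$ so large that $\tilde A$ and $e$ are defined over $F$, with good reduction, and that the two cycles are defined over the residue field. Theorem \ref{padic}(3) gives isometries
\[V_Z\otimes F_0\cong\varepsilon H^g_{\crys}(A)(n)\cong D\bigl(\varepsilon H^g_{\et}(\tilde A,\Q_p(n))\bigr)\cong D(V_B\otimes\Q_p),\]
and $\varphi$ fixes the two cycle classes. Finally, the de Rham cohomology of $\tilde A$, its filtration and $\varepsilon$ are defined over $\Qbar$. So the jumps can be read over $\C$, where they are $r-n=n-s$ and $s-n$.
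\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{specialize} and \ref{exotic} and invariance under isogeny, we may assume that $A$ is the reduction of a CM abelian fourfold whose exotic CM types are quadratic. Let $I$ be a CM type and let $x\in Z_I$ be nonzero, so that $I$ is Tate. By Proposition \ref{count} it suffices to show that $x\bar x>0$.

If $I$ is not exotic, this is Proposition \ref{lefschetz}. Otherwise $I$ is quadratic, and Proposition \ref{geometric} and Theorem \ref{sign} give
\[\sgn(V_Z)=(-1)^{|2-s|}(-1)^s=+1.\]
Since $x+\bar x$ is a nonzero vector of $V_Z\otimes\R$, we obtain $2x\bar x=(x+\bar x)^2>0$.
\end{proof}

\section{Quadratic forms}\label{sec:forms}

We show here that the product of signs in Theorem \ref{sign} depends only on the field and the level.

\begin{lemma}\label{hilbert}
Let $V$ and $V'$ be planes which are isometric over $\Q_\ell$ for every prime $\ell\neq p$, and suppose that $V$ is definite. Then $V'$ is definite and has the same field. If they are also isometric over $\Q_p$, then they have the same sign.
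\end{lemma}

\begin{proof}
The ratio of the two determinants is a square in almost every $\Q_\ell$, hence a square in $\Q$. So the two forms can be written as $b(x^2+dy^2)$ and $b'(x^2+dy^2)$ with the same $d>0$. This proves the first assertion.

If the forms are isometric over $\Q_\ell$, then $x^2+dy^2$ represents $b'/b$ over $\Q_\ell$. This means that the Hilbert symbol $(b'/b,-d)_\ell$ is trivial. If that holds for every prime, then Hilbert reciprocity \cite[Ch.~III, Theorem 3]{Ser} gives $(b'/b,-d)_\infty=1$, that is, $b'/b>0$.
\end{proof}

Both planes of a crystalline pair are therefore definite and have the same field. We call it the field of the pair.

\begin{proposition}\label{rigid}
Let $(V_B,V_Z)$ and $(V'_B,V'_Z)$ be crystalline pairs with the same field $K$ and the same level $i$.
\begin{enumerate}
\item If $i>0$, then $p$ does not split in $K$.
\item We have $\sgn(V_B)\sgn(V_Z)=\sgn(V'_B)\sgn(V'_Z)$.
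\end{enumerate}
\end{proposition}

\begin{proof}
After enlarging $F$, we may use the same $F$ for both pairs. If $i=0$, the filtration on $V_Z\otimes F$ is trivial. If $i>0$, it is determined by the line $\Fil^i$. This line is isotropic, because the bilinear form is a morphism of filtered $\varphi$-modules to the unit object, whose $\Fil^{2i}$ is zero. The same remarks apply to $V'_Z$.

(1) If $p$ splits in $K$, both isotropic lines of $V_Z$ are defined over $\Q_p$. Then $\Fil^i$ contains a nonzero vector of $V_Z\otimes\Q_p$. This vector is fixed by $\varphi$, which contradicts Theorem \ref{padic}(2).

(2) Multiplying both forms of a pair by the same nonzero rational number gives a crystalline pair with the same field, level and product of signs. Since $V_Z$ and $V'_Z$ have the same field, we may thus assume that there is an isometry $h\colon V_Z\to V'_Z$.

We claim that $h$ can be chosen to respect the filtrations. For $i=0$ there is nothing to do. For $i>0$, the line $h^{-1}(\Fil^i)$ is one of the two isotropic lines of $V_Z\otimes F$. Any orthogonal reflection of $V_Z$ exchanges these two lines, since its eigenlines are not isotropic. Composing $h$ with a reflection if necessary proves the claim.

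The $F_0$-linear extension of $h$ commutes with $\varphi$, because $\varphi$ fixes $V_Z$ and $V'_Z$. So it is an isomorphism of filtered $\varphi$-modules which respects the forms. By Theorem \ref{padic}(1), it comes from an isometry
\[V_B\otimes\Q_p\cong V'_B\otimes\Q_p.\]
For $\ell\neq p$ we have
\[V_B\otimes\Q_\ell\cong V_Z\otimes\Q_\ell\cong V'_Z\otimes\Q_\ell\cong V'_B\otimes\Q_\ell.\]
Lemma \ref{hilbert} gives $\sgn(V_B)=\sgn(V'_B)$, and $h$ gives $\sgn(V_Z)=\sgn(V'_Z)$.
\end{proof}

\section{End of the proof}\label{sec:end}

It remains to check the sign rule on one example for each field and level.

\begin{proof}[Proof of Theorem \ref{sign}]
Let $K$ be the field of the given pair. By Proposition \ref{rigid}(2), it suffices to find one crystalline pair with field $K$ and level $i$ whose product of signs is $(-1)^i$. If $i=0$, take $(V_B,V_B)$ with the trivial Galois action.

Suppose that $i>0$. By Proposition \ref{rigid}(1) and Theorem \ref{classical}(4), the curve $\tilde C=\tilde C_K$ has supersingular reduction $C$.

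Consider first the surface $\tilde C^2$, with $E=K^2$, and let $J$ be the CM type for which $H_J$ has Hodge type $(2,0)$. Here $u=1$, so Proposition \ref{lines}(4) provides a nonzero class $y\in Z_J$. The classes of $C\times0$ and $0\times C$ lie in the lines indexed by the two conjugate pairs, and $J$ meets both pairs. So $y$ is orthogonal to the ample class $C\times0+0\times C$, and the Hodge index theorem gives
\[y\cdot\bar y<0.\]

Now consider $\tilde C^{2i}$, with $E=K^{2i}$, and let $I$ be the CM type for which $H_I$ has Hodge type $(2i,0)$. It is fixed by $\Gal(\Qbar/K)$, so it is quadratic with $K_I=K$. The external product $x=y\times\dots\times y$ on $C^{2i}=(C^2)^i$ lies in $Z_I$ and satisfies
\[x\cdot\bar x=(y\cdot\bar y)^i.\]
In particular $Z_I\neq0$. Proposition \ref{geometric}, with $n=i$ and $s=0$, yields a crystalline pair $(V'_B,V'_Z)$ with field $K$, level $i$ and $\sgn(V'_B)=+1$. The real vector $x+\bar x$ has square $2(y\cdot\bar y)^i$, so $\sgn(V'_Z)=(-1)^i$.
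\end{proof}

\begin{remark}\label{motives}
Theorem \ref{sign} implies \cite[Theorem 8.1]{Anc}. That result concerns a motive with a quadratic form over the ring of integers of $F$. Its Betti realization $V_B$ is assumed to have dimension two and to be polarized by the form. The space $V_Z$ of algebraic classes on its special fibre, modulo numerical equivalence, is also assumed to have dimension two. The conclusion is that $V_Z$ is positive definite.

Numerically independent classes are linearly independent in every realization. So representatives of a basis of $V_Z$ give bases of the $\ell$-adic and crystalline realizations. As in Proposition \ref{geometric}, the comparison theorems then make $(V_B,V_Z)$ a crystalline pair of level $i$, where $(i,-i)$ and $(-i,i)$ are the Hodge types of $V_B$. A polarization of such a Hodge structure is definite of sign $(-1)^i$. Hence $\sgn(V_Z)=+1$.
\end{remark}

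\end{document}
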